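\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\let\ep=\epsilon
\let\pa=\partial
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Kelvin--Stuart cat's-eye flows: a short proof]{A short proof of the stability and instability of Kelvin--Stuart cat's-eye flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelvin--Stuart vortices are explicit steady Euler flows shaped like a row of cat's eyes. Liao, Lin and Zhu showed that they are spectrally and nonlinearly orbitally stable under co-periodic perturbations, and linearly unstable under all multi-periodic and modulational ones. We give a short proof of these four statements. All the instabilities come from the horizontal translation mode, multiplied by a constant phase in each period cell. No index theory, special functions or numerical evaluations are needed. Nonlinear stability follows by choosing the nearest steady state in relative entropy. The resulting estimate is linear in the initial distance, requires no smallness in $L^2$, and holds for every weak solution with vorticity in $L^1\cap L^2$.
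\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
On $\Omega=\mathbb T_{2\pi}\times\R$, the 2D Euler equation for the vorticity $\tilde\omega$ is
\begin{equation}\label{euler}
\pa_t\tilde\omega+\operatorname{div}(\vec v\,\tilde\omega)=0,\qquad
\vec v=\nabla^\perp G*\tilde\omega,\qquad
G=-\frac1{4\pi}\ln(\cosh y-\cos x),
\end{equation}
where $\nabla^\perp=(\pa_y,-\pa_x)$ and $-\Delta G=\delta$. Stuart \cite{Stuart} found the steady states
\[
\psi_\ep=\ln\frac{\cosh y+\ep\cos x}{\sqrt{1-\ep^2}},\qquad
\vec u_\ep=\nabla^\perp\psi_\ep,\qquad \omega_\ep=-\rho_\ep,\qquad 0\le\ep<1,
\]
which solve Liouville's equation
\begin{equation}\label{liouville}
\Delta\psi_\ep=e^{-2\psi_\ep}=:\rho_\ep .
\end{equation}
He expected instability under doubling of the wavelength, and the computations in \cite{Kelly,PW} supported this. For perturbations of the same period, Holm, Marsden and Ratiu \cite{HMR} obtained stability in truncated domains for part of the family.

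Liao, Lin and Zhu \cite{LLZ} treated the whole family on the whole strip. They diagonalize several elliptic operators by Legendre and Gegenbauer polynomials and apply index theorems for Hamiltonian systems. Their instability proof uses four test functions. Two of them, for odd multiples of the period, require numerically evaluated integrals. The one for modulational perturbations is checked by computer over a two-parameter range. Our aim is to reprove their four theorems on the Euler equation without this machinery. Their application to magnetic islands is not considered here.

\subsection{Main results}
Put $V=2\rho_\ep$ and $D=\vec u_\ep\cdot\nabla$. The Euler equation linearized at $\omega_\ep$ is
\begin{equation}\label{lin}
\pa_t\omega=-D(\omega-V\psi),\qquad -\Delta\psi=\omega .
\end{equation}
As in \cite{LLZ}, we require $\omega/\sqrt V$ and $\nabla\psi$ to be square integrable over a period strip, and periodic perturbations $\omega$ to have integral zero. A \emph{growing mode} is a nonzero solution $e^{\lambda t}\omega(x,y)$ of \eqref{lin} with $\lambda>0$. The theorems are numbered as in \cite{LLZ}.

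\begin{Theorem}\label{T1}
For every $\ep\in[0,1)$ and every integer $m\ge2$, there is a growing mode of period $2m\pi$ in $x$.
\end{Theorem}

\begin{Theorem}\label{T2}
For every $\ep\in[0,1)$ and every $\alpha\in\R\setminus\Z$, there is a growing mode such that $e^{-i\alpha x}\omega$ and $e^{-i\alpha x}\psi$ have period $2\pi$ in $x$.
\end{Theorem}

\begin{Theorem}\label{T3}
For every $\ep\in[0,1)$, the spectrum of \eqref{lin} on $2\pi$-periodic perturbations lies on the imaginary axis.
\end{Theorem}

For the nonlinear problem we write $\rho=-\tilde\omega$ and take data in
\[
Y=\Big\{\rho\in L^1\cap L^2(\Omega):\ \rho\ge0,\ y\rho\in L^1(\Omega),\ \int\rho=4\pi\Big\}.
\]
Unmarked integrals are over one period strip, with respect to $dx\,dy$. If $\bar\rho$ is a translate of some $\rho_\ep$, set
\[
d_1(\rho,\bar\rho)=\frac12\int\rho\ln\frac\rho{\bar\rho},\qquad
d_2(\rho,\bar\rho)=\int(\rho-\bar\rho)\,G*(\rho-\bar\rho),\qquad d=d_1+d_2 .
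\]
This is the distance of \cite{LLZ}. Indeed, the masses agree and $\psi_\ep=-\frac12\ln\rho_\ep$, so
\[
d_1(\rho,\rho_\ep)=\int\big(h(\tilde\omega)-h(\omega_\ep)-\psi_\ep(\tilde\omega-\omega_\ep)\big),\qquad h(s)=\tfrac12(s-s\ln(-s)).
\]
A \emph{weak solution} is a distributional solution of \eqref{euler} in $L^\infty_{loc}([0,\infty);L^1\cap L^2(\Omega))$, taken weakly continuous in time with values in $L^2$. Such solutions exist for all data in $Y$, and they include those constructed in \cite{LLZ}; see Remark \ref{exist}.

\begin{Theorem}\label{T4}
For every $\ep_0\in(0,1)$ there are $\delta,C>0$ with the following property. Let $-\rho(t)$ be a weak solution with $\rho(0)\in Y$, and put
\[
\mathbf d(t)=\inf_{p\in\Omega}d\big(\rho(t),\rho_{\ep_0}(\cdot+p)\big).
\]
If $\mathbf d(0)<\delta$, then $\mathbf d(t)\le C\,\mathbf d(0)$ for all $t\ge0$.
\end{Theorem}

In particular, $\mathbf d(0)<\min(\delta,\kappa/C)$ implies $\mathbf d(t)<\kappa$. This is \cite[Theorem 1.4]{LLZ}, without its hypothesis that the initial perturbation is small in $L^2$.

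\subsection{Main ideas in the proof}

\subsubsection{Proof of instability}
The horizontal translation mode vanishes on the lines $x\in2\pi\Z$. We may therefore multiply it by $e^{2\pi i\alpha j}$ in the $j$-th cell and still have an $H^1$ function. This function has zero energy, and by symmetry it has zero average along streamlines. For $\alpha\notin\Z$ it has a kink on each cell boundary, so a small correction makes the energy negative. A direct minimization then gives the growing mode. The argument is the same for all $\ep$ and $\alpha$.

\subsubsection{Proof of stability}
The metric $\rho_\ep(dx^2+dy^2)$ is that of the unit sphere, whose first eigenvalues are $0,2,6$. The eigenvalue $2$ gives spectral stability. In the nonlinear problem, $d_1-\frac12d_2$ is conserved and does not depend on the reference steady state. We choose the reference state that minimizes $d_1$. Minimality makes the stream function of the perturbation orthogonal to the harmonics of degree one, and the eigenvalue $6$ then gives $d_2\le d_1$. A truncated enstrophy keeps $\ep$ close to $\ep_0$.

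\medskip
\noindent\textbf{Comparison with previous work.}
Several ingredients come from \cite{LLZ}: the splitting by parity in $y$, the link with spherical harmonics, Legendre duality combined with exponential integrability, and the use of a further Casimir to control $\ep$. The translation mode also appears there, as a piece of zero energy in one of the test functions for odd multiples. Here it is used in every cell, and the gain comes from its kinks. In the nonlinear part we dispense with the implicit function theorem, the $C^2$ theory of the dual functional, and the passage through smooth solutions.

The quadratic form with a streamline projection is due to Lin \cite{Lin04}. Our minimization is a version of the energy principle \cite{BFKK}, and it replaces the index theorem of Lin and Zeng \cite{LZ}. Gaining energy at a kink is the classical conjugate point argument of Jacobi. Translation modes were used for the double-periodic instability of BGK waves in \cite{Lin01}. The spherical metric goes back to Liouville \cite{Liouville}, and the energy-Casimir method to Arnold \cite{Arnold}.

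Up to normalization, $d_1-\frac12d_2$ is the deficit in the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Beckner,CL}. That inequality was linked to vortex stability in \cite{GS}, and its stability in $L^1$ was proved by duality in \cite{Carlen}. The gain under a centering condition goes back to Aubin \cite{Aubin}. We need only a local estimate, which we prove.

The recent preprint \cite{Coal} also studies the instability of Euler cat's eyes and counts unstable modes. We have seen only excerpts of its introduction, so we cannot compare proofs and claim no priority over it.

No result of the papers just discussed is assumed below. Beyond textbook analysis, we use the Moser--Trudinger inequality, Pinsker's inequality and the DiPerna--Lions commutator lemma. Each is stated where it is needed.

Section 2 proves Theorem \ref{T3}, Section 3 proves Theorems \ref{T1} and \ref{T2}, and Section 4 proves Theorem \ref{T4}. The Appendix verifies the conservation laws for weak solutions.

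\section{Spectral stability for co-periodic perturbations}

\subsection{Hamiltonian formulation}
For $\alpha\in\R$, let $L^2_\alpha$ be the space of functions on $\R^2$ with
\[
f(x+2\pi,y)=e^{2\pi i\alpha}f(x,y)
\]
that are square integrable on the cell $\mathcal C=(0,2\pi)\times\R$. Its norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Let $H^1_\alpha=\{f\in L^2_\alpha:\nabla f\in L^2_\alpha\}$.

The field $\vec u_\ep$ is smooth, bounded, periodic in $x$ and divergence free, so its flow acts unitarily on $L^2_\alpha$. The generator $D$, with $\Dom D=\{f\in L^2_\alpha:Df\in L^2_\alpha\}$, is skew-adjoint. Since $DV=0$, the substitution $w=\omega/\sqrt V$ turns \eqref{lin} into
\begin{equation}\label{ham}
\pa_tw=-DLw,\qquad L=I-K,\qquad K=\sqrt V(-\Delta)^{-1}\sqrt V .
\end{equation}
The meaning of $(-\Delta)^{-1}$ is specified in each case below.

\subsection{Reduction to the sphere}
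Put $r=\ep/\sqrt{1-\ep^2}$ and $\zeta=(e^{y+ix}+\ep)/\sqrt{1-\ep^2}$. From $2e^y(\cosh y+\ep\cos x)=(1-\ep^2)(1+|\zeta|^2)$ we get
\begin{equation}\label{sphere}
\rho_\ep\,(dx^2+dy^2)=\frac{4|d\zeta|^2}{(1+|\zeta|^2)^2},\qquad
\rho_\ep=\frac{4|\zeta-r|^2}{(1+|\zeta|^2)^2}.
\end{equation}
Thus $\Omega$ is the unit sphere $S^2$ minus two points, with area element $d\sigma=\rho_\ep\,dx\,dy$. The Dirichlet integral is unchanged, by conformal invariance. The eigenvalues of $-\Delta_{S^2}$ are $l(l+1)$, with multiplicity $2l+1$. Hence, for $\phi\in H^1(S^2)$ with $\int\phi\,d\sigma=0$,
\begin{equation}\label{poincare}
\Lambda\int|\phi|^2d\sigma\le\|\nabla\phi\|^2
\end{equation}
with $\Lambda=2$. If $\phi$ is also orthogonal to the harmonics of degree one, then \eqref{poincare} holds with $\Lambda=6$.

We shall often use the decomposition
\begin{equation}\label{green}
G=G_1-\frac{|y|-\ln2}{4\pi},\qquad G_1=-\frac1{4\pi}\ln\big(1-2e^{-|y|}\cos x+e^{-2|y|}\big).
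\end{equation}
Here $G_1\in L^1\cap L^2(\Omega)$, and $\nabla G_1\in L^q(\Omega)$ for $1\le q<2$. Fix $\theta\in C_c^\infty(\R;[0,1])$ equal to $1$ near $0$, and put $\theta_R=\theta(y/R)$.

\begin{lemma}\label{poisson}
Let $f\in L^1\cap L^2(\Omega)$, $yf\in L^1(\Omega)$ and $\int f=0$. Then $\phi=G*f$ is bounded and belongs to $H^1(S^2)$. Moreover, $\int\nabla\phi\cdot\nabla\chi=\int f\chi$ for every bounded $\chi$ with $\nabla\chi\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
By Young's inequality, $G_1*f$ is bounded and has its gradient in $L^2$. The function $|y|*f$ depends only on $y$. Its derivative $2\int_{\{y'<y\}}f=-2\int_{\{y'>y\}}f$ is bounded, and is integrable because $yf\in L^1$. So $\phi$ is bounded and $\nabla\phi\in L^2$. Since $\|\nabla\theta_R\|\to0$ as $R\to\infty$, we have $\theta_R\phi\to\phi$ in $H^1(S^2)$. Testing $-\Delta\phi=f$ with $\theta_R\chi$ gives the identity in the limit.
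\end{proof}

\subsection{Proof of spectral stability}

\begin{proof}[Proof of Theorem \ref{T3}]
The phase space is $X=\{w\in L^2(\Omega):w\perp\sqrt V\}$. It reduces $D$, because $D\sqrt V=0$. For $w\in X$ we have $Kw=\sqrt V\psi$, where $\psi=G*(\sqrt Vw)+c$. The constant does not affect \eqref{lin}, and we choose it so that $\int V\psi=0$. Lemma \ref{poisson} and \eqref{poincare} give
\[
\|Kw\|^2\le\|\nabla\psi\|^2=\langle Kw,w\rangle .
\]
Hence $0\le K\le I$, and $K$ is compact by Rellich's theorem on $S^2$.

Let $\re\lambda\ne0$. If $\lambda w+DLw=0$, pairing with $Lw$ and taking real parts gives $\langle w,Lw\rangle=0$. Since $L\ge0$, we get $Lw=0$, and then $w=0$. Finally, $K$ maps $X$ into $\Dom D$, so
\[
\lambda+DL=(\lambda+D)\big(I-D(\lambda+D)^{-1}K\big).
\]
The second factor is an injective compact perturbation of $I$. Therefore $\lambda+DL$ has a bounded inverse.
\end{proof}

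\section{Linear instability for multi-periodic and modulational perturbations}

Fix $\ep\in[0,1)$ and $\alpha\notin\Z$, and let $\nu=\operatorname{dist}(\alpha,\Z)$. By Fourier series,
\begin{equation}\label{wirt}
\int_0^{2\pi}|g'|^2dx\ge\nu^2\int_0^{2\pi}|g|^2dx\qquad\text{if }g(x+2\pi)=e^{2\pi i\alpha}g(x).
\end{equation}
So $\|\nabla f\|$ is an equivalent norm on $H^1_\alpha$, and the Riesz theorem defines $(-\Delta)^{-1}:L^2_\alpha\to H^1_\alpha$. The operator $K$ is nonnegative, and it is compact because $V\to0$ as $|y|\to\infty$. Completing the square gives
\begin{equation}\label{dual}
\langle Kw,w\rangle=\max_{f\in H^1_\alpha}\Big(2\re\langle w,\sqrt Vf\rangle-\|\nabla f\|^2\Big),
\end{equation}
with the maximum at $f=(-\Delta)^{-1}\sqrt Vw$.

In this section, ``even'' and ``odd'' refer to the variable $y$. The operators $(-\Delta)^{-1}$ and $L$ preserve parity, and $D$ reverses it. Put
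\[
Q(f,g)=\int_{\mathcal C}\big(\nabla f\cdot\nabla\bar g-Vf\bar g\big),\qquad Q(f)=Q(f,f).
\]
Differentiating \eqref{liouville} in $x$ and $y$ shows that
\[
\eta=\frac{\sin x}{\cosh y+\ep\cos x},\qquad \gamma=\frac{\sinh y}{\cosh y+\ep\cos x}
\]
satisfy $(\Delta+V)\eta=(\Delta+V)\gamma=0$. For $\eta$ at $\ep=0$, this follows by continuity in $\ep$.

\subsection{Positivity on odd functions}

\begin{lemma}\label{odd}
There is $c>0$ such that $\langle Lw,w\rangle\ge c\|w\|^2$ for all odd $w\in L^2_\alpha$.
\end{lemma}

\begin{proof}
Let $f\in H^1_\alpha$ be odd, smooth and zero for large $|y|$. Then $g=f/\gamma$ is smooth, and
\[
|\nabla f|^2=\gamma^2|\nabla g|^2+\nabla\gamma\cdot\nabla(\gamma|g|^2).
\]
Integrating by parts gives $Q(f)=\int\gamma^2|\nabla g|^2$. For each $y$ we have $\min_x|\gamma|\ge k\max_x|\gamma|$, where $k=\frac{1-\ep}{1+\ep}$. Applying \eqref{wirt} to $g(\cdot,y)$ and using $V\le2/k$, we obtain
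\[
Q(f)\ge k^2\nu^2\|f\|^2\ge b\|\sqrt Vf\|^2,\qquad b=k^3\nu^2/2 .
\]
By density, $\|\nabla f\|^2\ge(1+b)\|\sqrt Vf\|^2$ for all odd $f\in H^1_\alpha$. If $w$ is odd, so is the maximizer in \eqref{dual}. Hence $\langle Kw,w\rangle\le\|w\|^2/(1+b)$.
\end{proof}

\subsection{A negative direction}

\begin{lemma}\label{neg}
There is an odd $v\in\Dom D$ with $\langle LDv,Dv\rangle<0$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2_\alpha$ onto $\ker D$. It preserves parity, and $I-P$ projects onto the closure of the range of $D$. Let $f\in H^1_\alpha$ be even and put $w=(I-P)\sqrt Vf$. Then $w$ is a limit of functions $Dv_n$. Since $w$ is even, we may replace each $v_n$ by its odd part. By \eqref{dual} and $\langle w,\sqrt Vf\rangle=\|w\|^2$,
\[
\langle Lw,w\rangle\le\|\nabla f\|^2-\|w\|^2=Q(f)+\|P\sqrt Vf\|^2=:\hat Q(f).
\]
As $L$ is bounded, it suffices to find an even $f$ with $\hat Q(f)<0$.

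Define
\[
f_0=e^{2\pi i\alpha j}\,\eta\qquad\text{for }2\pi j\le x\le2\pi(j+1),\quad j\in\Z .
\]
The function $\eta$ vanishes for $x\in2\pi\Z$, and $\eta$ and $\nabla\eta$ decay exponentially in $y$. So $f_0$ is an even element of $H^1_\alpha$.

We claim that $P\sqrt Vf_0=0$. On each half cell $\mathcal C\cap\{\pm y>0\}$, use the coordinates $(x,s)$ with $s=\cosh y+\ep\cos x$. The half cell becomes $\{0<x<2\pi,\ s>1+\ep\cos x\}$, whose sections at fixed $s$ are intervals. The operator $D$ becomes $\gamma\,\pa_x$, with $\gamma\ne0$. Thus an element of $\ker D$ depends only on $s$ in each half cell, and so is invariant in $\mathcal C$ under $x\mapsto2\pi-x$. The function $\sqrt V\eta$ changes sign under this reflection, which proves the claim.

Next, Green's formula on $\mathcal C$ gives $Q(f_0)=0$. For $\varphi=e^{i\alpha x}/\cosh y$ it gives
\[
Q(f_0,\varphi)=\int_\R\Big[\bar\varphi\,\pa_x\eta\Big]_{x=0}^{x=2\pi}dy=(e^{-2\pi i\alpha}-1)A,\qquad
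A=\int_\R\frac{dy}{(\cosh y+\ep)\cosh y}>0 .
\]
Consequently, for real $\tau$,
\[
\hat Q(f_0+\tau\varphi)=-2\tau(1-\cos2\pi\alpha)A+\tau^2\hat Q(\varphi).
\]
Since $\alpha\notin\Z$, this is negative for small $\tau>0$.
\end{proof}

\subsection{Proof of modulational and multi-periodic instability}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $Z$ be the Hilbert space of odd elements of $\Dom D$, with the graph norm. By Lemma \ref{odd}, $L$ has a bounded inverse on odd functions, and $L^{-1}\ge I$ there. For $v\in Z$ and $f\in H^1_\alpha$,
\[
|\langle Dv,\sqrt Vf\rangle|=|\langle v,\sqrt V\,\vec u_\ep\cdot\nabla f\rangle|\le C\|v\|\,\|\nabla f\| .
\]
Therefore \eqref{dual} gives
\begin{equation}\label{lower}
\langle LDv,Dv\rangle=\|Dv\|^2-\langle KDv,Dv\rangle\ge\|Dv\|^2-C^2\|v\|^2 .
\end{equation}
By \eqref{lower} and Lemma \ref{neg}, there is $\lambda\in(0,\infty)$ with
\[
-\lambda^2=\inf\big\{\langle LDv,Dv\rangle:\ v\in Z,\ \langle L^{-1}v,v\rangle\le1\big\}.
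\]
Minimizing sequences are bounded in $Z$ by \eqref{lower}. The constraint is weakly closed, and the functional is weakly lower semicontinuous because $K$ is compact. So there is a minimizer $v$, and $\langle L^{-1}v,v\rangle=1$ by homogeneity. It satisfies
\[
\langle LDv,Dz\rangle+\lambda^2\langle L^{-1}v,z\rangle=0\qquad\text{for all }z\in Z .
\]
For even $z\in\Dom D$ both terms vanish by parity, so the identity holds on all of $\Dom D$. Since $D^*=-D$, it follows that $LDv\in\Dom D$ and $DLDv=\lambda^2L^{-1}v$.

Put $w=\lambda L^{-1}v-Dv$. Its odd part is nonzero, $Lw\in\Dom D$, and
\[
-DLw=-\lambda Dv+\lambda^2L^{-1}v=\lambda w .
\]
By \eqref{ham}, $\omega=\sqrt Vw$ and $\psi=(-\Delta)^{-1}\omega\in H^1_\alpha$ give a growing mode.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\alpha=1/m$ in Theorem \ref{T2}. Then $\omega$ and $\psi$ have period $2m\pi$. The integral of $\omega$ over $(0,2m\pi)\times\R$ is $\sum_{j=0}^{m-1}e^{2\pi ij/m}\int_{\mathcal C}\omega=0$. Since $\lambda$ is real, the real or the imaginary part of $\omega$ gives a real growing mode.
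\end{proof}

\section{Nonlinear orbital stability for co-periodic perturbations}

\subsection{The family of steady states and the conserved functional}
Let $n=(\cos x,\sin x,\sinh y)/\cosh y$. This unit vector is the inverse stereographic image of $e^{y+ix}$. It is therefore smooth on the sphere \eqref{sphere} attached to any translate of any $\rho_\ep$. For $a\in\R^3$, put
\begin{equation}\label{family}
\psi^a=\ln\cosh y+\ln\big(\sqrt{1+|a|^2}+a\cdot n\big),\qquad\rho^a=e^{-2\psi^a}.
\end{equation}
These are exactly the translates of the Kelvin--Stuart states: $\psi_\ep(x+x_0,y+y_0)$ corresponds to $a=(r\cos x_0,-r\sin x_0,\sqrt{1+r^2}\sinh y_0)$. All derivatives of $\psi^a$ in $a$ are bounded on $\Omega$, locally uniformly in $a$.

For $\rho\in Y$, define
\[
H(\rho)=\frac12\int\rho\ln\rho-\frac12\int\rho\,G*\rho .
\]
The first integral is finite because $\rho\ln\rho^a+\rho-\rho^a\le\rho\ln\rho\le\rho^2$. The second is finite by \eqref{green}.

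\begin{lemma}\label{identity}
There is a constant $H_*$ such that, for all $\rho\in Y$ and $a\in\R^3$,
\[
H(\rho)-H_*=d_1(\rho,\rho^a)-\tfrac12d_2(\rho,\rho^a).
\]
\end{lemma}

\begin{proof}
By \eqref{green}, $G*\rho^a=-|y|+O(1)$. So $G*\rho^a+\psi^a$ is bounded and harmonic, hence constant. Expanding the quadratic term of $H$ around $\rho^a$ now gives the identity with $H(\rho^a)$ in place of $H_*$.

Apply this with $\rho=\rho^b$. As $b\to a$, we have $\rho^b/\rho^a=1+O(|b-a|)$ uniformly, so both $d_1$ and $d_2$ are $O(|b-a|^2)$. Thus $a\mapsto H(\rho^a)$ has zero derivative everywhere.
\end{proof}

\subsection{An entropy estimate}
The Moser--Trudinger inequality \cite{Moser} gives $c,C>0$ such that $\int_{S^2}e^{c\chi^2}d\sigma\le C$ for all real $\chi\in H^1(S^2)$ with mean zero and $\|\nabla\chi\|\le1$. Apply it to $\chi/\|\nabla\chi\|$ and use $e^t\le1+t+\frac12t^2+|t|^3e^{|t|}$. For the same class of $\chi$, this yields
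\begin{equation}\label{MT}
\int(e^\chi-1)\,d\sigma\le\frac12\int\chi^2d\sigma+C_0\|\nabla\chi\|^3
\end{equation}
with an absolute constant $C_0\ge1$.

\begin{lemma}\label{entropy}
There is an absolute constant $\delta_0>0$ with the following property. Let $\rho\in Y$, $a\in\R^3$ and $d_j=d_j(\rho,\rho^a)$. Then $d_2\ge0$, and $d_1<\delta_0$ implies $d_2\le3d_1$. If in addition
\begin{equation}\label{centered}
\int\rho\,\nabla_a\psi^a=0,
\end{equation}
then $d_2\le d_1$.
\end{lemma}

\begin{proof}
We work on the sphere with $d\sigma=\rho^a\,dx\,dy$. Let $\phi=G*(\rho-\rho^a)+c$, where $\int\phi\,d\sigma=0$. By Lemma \ref{poisson},
\[
d_2=\int\rho\,\phi=\|\nabla\phi\|^2,
\]
and \eqref{poincare} holds with $\Lambda=2$.

The three functions $\xi_j=\pa_{a_j}\psi^a$ are linearly independent and smooth on the sphere, by \eqref{family}. Differentiating Liouville's equation gives $-\Delta\xi_j=2\rho^a\xi_j$, so they span the harmonics of degree one. Under \eqref{centered},
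\[
2\int\phi\,\xi_j\,d\sigma=\int\nabla\phi\cdot\nabla\xi_j=\int(\rho-\rho^a)\xi_j=0 .
\]
In that case we take $\Lambda=6$. In both cases we must show that $\Lambda d_2\le6d_1$.

Let $\beta=1/(36C_0)$, and suppose that $0<\tau\le\Lambda$ and $\tau\sqrt{d_2}\le\beta$. Integrate Young's inequality $st\le s\ln s-s+e^t$ against $d\sigma$, with $s=\rho/\rho^a$ and $t=\tau\phi$. By \eqref{MT} and \eqref{poincare},
\[
\tau d_2\le2d_1+\int(e^{\tau\phi}-1)\,d\sigma
\le2d_1+\frac{\tau^2d_2}{2\Lambda}+\frac{\tau^2d_2}{36}\le2d_1+\frac23\tau d_2 .
\]
Hence $\tau d_2\le6d_1$. Put $\delta_0=\beta^2/36$. If $\Lambda\sqrt{d_2}>\beta$, the choice $\tau=\beta/\sqrt{d_2}$ gives $6d_1\ge\beta\sqrt{d_2}>\beta^2/6$, contrary to $d_1<\delta_0$. So $\tau=\Lambda$ is allowed.
\end{proof}

\subsection{Proof of nonlinear orbital stability}
Fix $\ep_0\in(0,1)$ and put
\[
E(\rho)=\inf_{p\in\Omega}d_1\big(\rho,\rho_{\ep_0}(\cdot+p)\big).
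\]
We use Pinsker's inequality, which for densities of mass $4\pi$ reads $\|\rho-\bar\rho\|_{L^1}^2\le16\pi\,d_1(\rho,\bar\rho)$. We also need the enstrophy of the steady states. By \eqref{sphere}, with $s=|\zeta|^2$,
\begin{equation}\label{enstrophy}
N(\ep):=\int\rho_\ep^2=16\pi\int_0^\infty\frac{s+r^2}{(1+s)^4}\,ds=\frac{8\pi}3\,\frac{1+\ep^2}{1-\ep^2}.
\end{equation}
Note that $\max\rho_\ep=\frac{1+\ep}{1-\ep}\le N(\ep)$ and $N'(\ep)\ge2\ep$.

\begin{proposition}\label{static}
There are $\delta_1\in(0,\delta_0]$ and $C_1=C_1(\ep_0)\ge1$ with the following property. Suppose that $\rho,\rho'\in Y$ are equimeasurable, $H(\rho)\le H(\rho')$, and $E(\rho),E(\rho')<\delta_1$. Then $E(\rho)\le C_1E(\rho')$.
\end{proposition}

\begin{proof}
Take $\delta_1=\min(\delta_0,80^{-2})$ and write $E'=E(\rho')$.

\smallskip
\noindent\textbf{Step 1. The nearest steady state.}
The function
\[
a\longmapsto d_1(\rho,\rho^a)=\frac12\int\rho\ln\rho+\int\rho\,\psi^a
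\]
is smooth, and it tends to infinity as $|a|\to\infty$. Indeed, along any such sequence for which $a/|a|$ converges, \eqref{family} shows that $\rho^a\to0$ almost everywhere. Fatou's lemma then applies to $\rho\ln(\rho/\rho^a)-\rho+\rho^a\ge0$.

Let $a$ be a minimizer. Then \eqref{centered} holds, and $d_1(\rho,\rho^a)\le E(\rho)<\delta_0$. Lemmas \ref{identity} and \ref{entropy} give
\begin{equation}\label{near}
\tfrac12d_1(\rho,\rho^a)\le H(\rho)-H_*\le H(\rho')-H_*\le E' .
\end{equation}
After translating $\rho$, we may assume that $\rho^a=\rho_\ep$ for some $\ep\in[0,1)$.

\smallskip
\noindent\textbf{Step 2. Control of $\ep$.}
Let $M=\max(N(\ep),N(\ep_0))$ and $F(s)=s\min(s,M)$ for $s\ge0$. This function is $2M$-Lipschitz, and it equals $s^2$ on the ranges of $\rho_\ep$ and $\rho_{\ep_0}$. Since $\int F(\rho)=\int F(\rho')$, Pinsker's inequality and \eqref{near} give
\[
|N(\ep)-N(\ep_0)|\le2M\Big(\|\rho-\rho_\ep\|_{L^1}+\inf_p\|\rho'-\rho_{\ep_0}(\cdot+p)\|_{L^1}\Big)\le40M\sqrt{E'} .
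\]
The right side is at most $M/2$, so $M\le2N(\ep_0)$. By \eqref{enstrophy}, $\ep$ lies in a compact subinterval of $[0,1)$ determined by $\ep_0$, and
\begin{equation}\label{eps}
\ep_0|\ep-\ep_0|\le|\ep^2-\ep_0^2|\le80N(\ep_0)\sqrt{E'} .
\end{equation}

\smallskip
\noindent\textbf{Step 3. Return to $\ep_0$.}
By \eqref{centered}, the function $s\mapsto d_1(\rho,\rho_s)$ has zero derivative at $s=\ep$. Between $\ep$ and $\ep_0$, its second derivative $\int\rho\,\pa_s^2\psi_s$ is bounded in terms of $\ep_0$. By \eqref{near} and \eqref{eps},
\[
E(\rho)\le d_1(\rho,\rho_{\ep_0})\le d_1(\rho,\rho_\ep)+C(\ep_0)|\ep-\ep_0|^2\le C_1E' .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{conserve}, $\rho(t)$ belongs to $Y$ and is equimeasurable with $\rho(0)$, and $H(\rho(t))=H(\rho(0))$. In particular, $\int\rho\ln\rho$ is constant in time. Since $\nabla\psi_{\ep_0}$ is bounded, \eqref{lip} shows that $t\mapsto d_1(\rho(t),\rho_{\ep_0}(\cdot+p))$ is Lipschitz, uniformly in $p$. Hence $e(t)=E(\rho(t))$ is continuous.

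Let $\delta=\delta_1/C_1$. Then $e(0)\le\mathbf d(0)<\delta$. By Proposition \ref{static}, $e(t)$ takes no value in the nonempty interval $(C_1e(0),\delta_1)$. By continuity, $e(t)\le C_1e(0)<\delta_0$ for all $t\ge0$. Lemma \ref{entropy} now gives
\[
\mathbf d(t)\le4e(t)\le4C_1\,\mathbf d(0).\qedhere
\]
\end{proof}

\appendix
\section{Conservation laws for weak solutions}

\begin{lemma}\label{conserve}
Let $-\rho(t)$ be a weak solution with $\rho(0)\in Y$. Then, for all $t\ge0$, $\rho(t)$ belongs to $Y$ and is equimeasurable with $\rho(0)$, and $H(\rho(t))=H(\rho(0))$. Moreover, for every smooth $\chi$ on $\Omega$ with bounded gradient,
\begin{equation}\label{lip}
\Big|\int(\rho(t)-\rho(s))\chi\Big|\le C\|\nabla\chi\|_{L^\infty}|t-s|,
\end{equation}
where $C$ depends only on $\|\rho(0)\|_{L^2}$.
\end{lemma}

\begin{proof}
By \eqref{green}, $\nabla G\in L^\infty+L^{4/3}$. Young's inequality, H\"older's inequality and elliptic regularity therefore give
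\begin{equation}\label{bounds}
\vec v\in L^\infty+L^4,\qquad\rho\vec v\in L^1\cap L^{4/3},\qquad\vec v\in H^1_{loc},
\end{equation}
with bounds depending only on $\|\rho(t)\|_{L^1\cap L^2}$. Let $J_\mu$ be a standard even mollifier.

\smallskip
\noindent\emph{Casimirs.}
The commutator lemma \cite[Lemma II.1]{DL} states the following. If $\vec v\in L^1(0,T;H^1_{loc})$ and $\rho\in L^\infty(0,T;L^2_{loc})$, then
\[
r_\mu=\vec v\cdot\nabla(J_\mu*\rho)-J_\mu*(\vec v\cdot\nabla\rho)\longrightarrow0\quad\text{in }L^1(0,T;L^1_{loc})\text{ as }\mu\to0.
\]
In our case $(\pa_t+\vec v\cdot\nabla)(J_\mu*\rho)=r_\mu$. Let $F\in C^1(\R)$ have bounded derivative and $F(0)=0$. Multiply by $F'(J_\mu*\rho)\theta_R$, integrate, and let $\mu\to0$. By weak continuity in time, we obtain for every $t$
\[
\Big[\int F(\rho)\theta_R\Big]_0^t=\int_0^t\!\!\int F(\rho)\,\vec v\cdot\nabla\theta_R=O(1/R).
\]
So $\int F(\rho(t))$ is constant for all such $F$. Hence $\rho(t)$ is nonnegative and equimeasurable with $\rho(0)$. In particular, the bounds \eqref{bounds} are uniform in time.

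\smallskip
\noindent\emph{Moments.}
If $\nabla\chi$ is bounded, then $\nabla(\theta_R\chi)$ is bounded uniformly in $R\ge1$ and tends to $\nabla\chi$ pointwise. Test the equation with $\theta_R\chi$ and let $R\to\infty$. For $\chi=\ln\cosh y$, Fatou's lemma gives $y\rho(t)\in L^1$, so $\rho(t)\in Y$. For general $\chi$, dominated convergence then gives
\[
\int(\rho(t)-\rho(s))\chi=\int_s^t\!\!\int\rho\vec v\cdot\nabla\chi,
\]
which implies \eqref{lip}.

\smallskip
\noindent\emph{Energy.}
The product $\rho(t,p)\rho(t,q)$ solves the continuity equation on $\Omega\times\Omega$ with velocity $(\vec v(p),\vec v(q))$, as one checks on products of test functions. The kernel $G_\mu=J_\mu*G$ is smooth and even, and its gradient is bounded. Testing with $\theta_R(p)\theta_R(q)G_\mu(p-q)$ and letting $R\to\infty$ as before, we find
\[
\Big[\int\rho\,G_\mu*\rho\Big]_0^t=2\int_0^t\!\!\int\big(J_\mu*(\rho\vec v)\big)\cdot\nabla(G*\rho).
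\]
Let $\mu\to0$. By \eqref{green}, $G_\mu-G\to0$ in $L^1+L^\infty$, so the left side tends to $[\int\rho\,G*\rho]_0^t$. By \eqref{bounds}, the right side tends to $2\int_0^t\!\int\rho\vec v\cdot\nabla(G*\rho)$. This is zero, because $\vec v=-\nabla^\perp(G*\rho)$. Thus both terms of $H$ are conserved.
\end{proof}

\begin{remark}\label{exist}
Existence is not used above, but we recall the standard argument. Replace $G$ by $G_\mu$ in \eqref{euler}. The Biot--Savart kernel is then bounded and Lipschitz, and Picard iteration gives a global solution carried by an area-preserving flow. Its $L^1$ and $L^2$ norms are constant, so \eqref{bounds} and \eqref{lip} hold uniformly in $\mu$. In particular, the first moments are bounded on bounded time intervals.

Along a subsequence, for every $t$, the vorticities therefore converge weakly in $L^1$ and in $L^2$. The velocities converge in $L^2_{loc}$ to the Biot--Savart velocity of the limit. So the limit is a weak solution in our sense. The same compactness argument applies to smooth Euler flows with mollified data, whose limits are the solutions considered in \cite{LLZ}.
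\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid, Sov. Math. Dokl., 6 (1965), 773--776.

\bibitem{Aubin} T. Aubin, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire, J. Funct. Anal., 32 (1979), 148--174.

\bibitem{Beckner} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, Ann. of Math., 138 (1993), 213--242.

\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal, R. M. Kulsrud, An energy principle for hydromagnetic stability problems, Proc. Roy. Soc. London A, 244 (1958), 17--40.

\bibitem{Carlen} E. A. Carlen, Stability for the logarithmic Hardy--Littlewood--Sobolev inequality with application to the Keller--Segel equation, arXiv:2312.00614.

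\bibitem{CL} E. A. Carlen, M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal., 2 (1992), 90--104.

\bibitem{Coal} \emph{Coalescence of magnetic islands and Euler cat's eyes. I. Geometry, accessibility and unstable mode counts}, preprint, arXiv:2612.45512.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math., 98 (1989), 511--547.

\bibitem{GS} T. Gallay, V. \v Sver\'ak, Arnold's variational principle and its application to the stability of planar vortices, arXiv:2110.13739.

\bibitem{HMR} D. D. Holm, J. E. Marsden, T. Ratiu, Nonlinear stability of the Kelvin--Stuart cat's eyes flow, Lectures in Appl. Math., 23, Amer. Math. Soc., 1986.

\bibitem{Kelly} R. E. Kelly, On the stability of an inviscid shear layer which is periodic in space and time, J. Fluid Mech., 27 (1967), 657--689.

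\bibitem{LLZ} S. Liao, Z. Lin, H. Zhu, On the stability and instability of Kelvin--Stuart cat's-eye flows, arXiv:2304.00264.

\bibitem{Lin01} Z. Lin, Instability of periodic BGK waves, Math. Res. Lett., 8 (2001), 521--534.

\bibitem{Lin04} Z. Lin, Some stability and instability criteria for ideal plane flows, Comm. Math. Phys., 246 (2004), 87--112.

\bibitem{LZ} Z. Lin, C. Zeng, Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars, Comm. Pure Appl. Math., 75 (2022), 2511--2572.

\bibitem{Liouville} J. Liouville, Sur l'\'equation aux diff\'erences partielles $\frac{d^2\log\lambda}{du\,dv}\pm\frac{\lambda}{2a^2}=0$, J. Math. Pures Appl., 18 (1853), 71--72.

\bibitem{Moser} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J., 20 (1971), 1077--1092.

\bibitem{PW} R. T. Pierrehumbert, S. E. Widnall, The two- and three-dimensional instabilities of a spatially periodic shear layer, J. Fluid Mech., 114 (1982), 59--82.

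\bibitem{Stuart} J. T. Stuart, On finite amplitude oscillations in laminar mixing layers, J. Fluid Mech., 29 (1967), 417--440.

\end{thebibliography}
\end{document}
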